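# On the Hochschild homology of Koszul complexes over arbitrary ground rings

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $k$ be any commutative ring and $\Lambda V$ a free commutative chain algebra over $k$. Filtering the Hochschild complex of $\Lambda V$ by internal degree gives a spectral sequence, whose second term Cortiñas [Co] expressed through divided power differential forms:
$$
E^2_{p,q}=H_p(\Lambda V\otimes\Gamma^q(dV))\Rightarrow HH_{p+q}(\Lambda V).\tag{1}
$$
His main theorem [Co, 2.3] concerns the case $V_n=0$ for $n\ge2$. It says that $E^2=E^\infty$ and that $HH_*(\Lambda V)\cong H_*(\Lambda V\otimes\Gamma(dV))$ as graded algebras. We give a short proof of it (Theorem 2.2), with no finiteness or regularity assumption.

Write $R=\Lambda V_0$, and write $C$ for the Hochschild complex. The proof consists of two explicit maps of double complexes, both multiplicative and both quasi-isomorphisms on every column:
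$$
C(\Lambda V)\ \xleftarrow{\ \sigma\ }\ C(R)\otimes\Lambda V_1\otimes\Gamma(dV_1)\ \xrightarrow{\ \pi\otimes1\ }\ \Lambda V\otimes\Gamma(dV).\tag{2}
$$
Here $\sigma$ is the shuffle map and $\pi:C(R)\to\Omega_R$ is given by ordered partial derivatives. Beyond basic homological algebra, we use only the Eilenberg–Zilber theorem and the Hochschild homology of a polynomial ring. Neither involves the differential of $\Lambda V$.

The difficulty in the theorem is that the usual map from forms to chains does not commute with that differential. For example, it sends $d(x^2)$ to $2x\otimes x$ and not to $1\otimes x^2$. In [Co] this is repaired by building a bimodule resolution with a contracting homotopy, perturbing its boundary, correcting its comparison map to the bar resolution, extending the correction to divided powers, and identifying the perturbed boundary. The map $\pi$ goes from chains to forms and sends $1\otimes f$ exactly to $df$, so none of these steps is needed.

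Over a field of characteristic zero, (1) degenerates for all $V$ by [BuV]. For the Hochschild homology of flat complete intersections see [W], [GG] and [BK]. It can be computed from a Tate resolution of the diagonal, as described in [BR], but to reach (1) that way one must still compare the resolution with the bar resolution. Ordered partial derivative formulas for the comparison of chains with forms are known; see [SW]. What this note contributes is the diagram (2). Further credits are in 3.3.

Section 1 fixes conventions and states the two classical results. The theorem is proved in 2.0–2.2; Connes' operator is identified in 2.3, and the hypothesis on $V$ is weakened in 2.4. Section 3 recovers the applications of [Co] to complete intersections (Theorem 3.1 and Corollary 3.2). No result of [Co] is used.

## 1. Definitions and notations

**1.0 Chain algebras.** Unadorned tensor products are over $k$. A *chain algebra* is a non-negatively graded, unital, strictly graded-commutative $k$-algebra with a square-zero derivation $\partial$ of degree $-1$. It is *free* if its underlying graded algebra is the free such algebra $\Lambda V$ on a free graded module $V$.

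Suppose $V_n=0$ for $n\ge 2$. Choose a totally ordered basis $\{x_i\}$ of $V_0$ and a basis $\{e_j\}$ of $V_1$; either may be infinite. Then
$$
\Lambda V=R\otimes\Lambda V_1,\qquad R=k[\{x_i\}],\qquad \partial R=0,\qquad \partial e_j=f_j\in R.\tag{3}
$$
Thus $\Lambda V$ is the Koszul complex of an arbitrary family of polynomials. We write $\Omega=\Omega^*_{R/k}$ for the de Rham algebra of $R$.

**1.1 The Hochschild complex.** For a chain algebra $A$ put $C_{p,q}(A)=(A\otimes(A/k)^{\otimes q})_p$. We write its generators as $a_0[a_1|\dots|a_q]$, omitting $a_0$ if it is $1$. Signs follow the Koszul rule for the total degree $p+q$, so a letter $a_i$ inside the brackets counts with degree $|a_i|+1$. With $\nu_i=|a_0|+\dots+|a_i|+i$, the usual anticommuting differentials are
$$
\begin{aligned}
\partial(a_0[a_1|\dots|a_q])&=\partial a_0[a_1|\dots|a_q]-\sum_{i=1}^q(-1)^{\nu_{i-1}}a_0[\dots|\partial a_i|\dots],\\
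b(a_0[a_1|\dots|a_q])&=(-1)^{\nu_0}a_0a_1[a_2|\dots|a_q]+\sum_{i=1}^{q-1}(-1)^{\nu_i}a_0[\dots|a_ia_{i+1}|\dots]\\
&\qquad-(-1)^{(|a_q|+1)\nu_{q-1}}a_qa_0[a_1|\dots|a_{q-1}].
\end{aligned}
$$
Connes' operator $B$ sends $a_0[a_1|\dots|a_q]$ to the sum of the cyclic permutations of $[a_0|\dots|a_q]$, with Koszul signs.

The *shuffle product* $*$ multiplies the coefficients $a_0$ and sums over all shuffles of the two bracketed words, again with Koszul signs. It makes $C(A)$ a graded-commutative algebra on which $b$ and $\partial$ are derivations (cf. [Lo, 4.2 and 5.3]). The algebra $HH_*(A)$ is the homology of $(C(A),b+\partial)$.

**1.2 Spectral sequences.** Every double complex below lies in the first quadrant and is filtered by its columns $p=\text{const}$. Call a map of double complexes a *column equivalence* if it is a quasi-isomorphism on each column. Such a map induces an isomorphism of spectral sequences from the first term on, and an isomorphism of filtered total homologies.

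The spectral sequence of $C(A)$ is
$$
E^1_{p,q}=H_q(C_{p,*}(A),b)\Rightarrow HH_{p+q}(A).
$$
Cyclic homology is the homology of the double complex $\bigoplus_{i\ge0}C_{p-i,q-i}(A)$, with vertical boundary $b$ and horizontal boundary $\partial+B$; here $B$ is taken to be zero on the summand $i=0$. We denote its spectral sequence by $E'$. The *Hodge layers* are $HH^q_n=E^\infty_{n-q,q}$ and $HC^q_n={E'}^\infty_{n-q,q}$.

**1.3 The complex of $\Gamma$-forms.** Let $\Lambda V$ be as in (3). Let $G_j$ be the graded-commutative algebra with $k$-basis $\gamma_n(de_j)$, $e_j\gamma_n(de_j)$ $(n\ge0)$, where $\gamma_0(de_j)=1$, $\gamma_1(de_j)=de_j$ and
$$
e_j^2=0,\qquad \gamma_m(de_j)\gamma_n(de_j)=\binom{m+n}{m}\gamma_{m+n}(de_j).
$$
Give $e_j$, $\gamma_n(de_j)$ and $\Omega^q$ the bidegrees $(1,0)$, $(n,n)$ and $(0,q)$. Put
$$
G=\bigotimes_jG_j=\Lambda V_1\otimes\Gamma(dV_1),\qquad M=\Omega\otimes G=\Lambda V\otimes\Gamma(dV),
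$$
so that $M_{*,q}=\Lambda V\otimes\Gamma^q(dV)$. We make $M$ a double complex with vertical boundary zero. Its horizontal boundary is the derivation $\delta$ given by
$$
\delta\,\Omega=0,\qquad\delta e_j=f_j,\qquad\delta\gamma_n(de_j)=-df_j\,\gamma_{n-1}(de_j).\tag{4}
$$
We also extend the de Rham differential to a derivation $d$ of $M$, by $e_j\mapsto de_j$ and $\gamma_n(de_j)\mapsto0$.

**Theorem 1.4** (Classical).

i) *(Eilenberg–Zilber.) For graded-commutative algebras $A'$ and $A''$, the map*
$$
(C(A'),b)\otimes(C(A''),b)\to(C(A'\otimes A''),b),\qquad c'\otimes c''\mapsto c'*c'',
$$
*is a chain homotopy equivalence.*

ii) *(Hochschild–Kostant–Rosenberg.) For a polynomial ring $R$ over $k$, the algebra map*
$$
\varepsilon:(\Omega,0)\to(C(R),b),\qquad a\,dx_{i_1}\cdots dx_{i_q}\mapsto a*[x_{i_1}]*\dots*[x_{i_q}],
$$
*is a quasi-isomorphism.*

Part i) is the Eilenberg–Zilber theorem for normalized complexes [M, VIII.8], applied to the homogeneous components of the simplicial graded modules $q\mapsto {A'}^{\otimes(q+1)}$ and $q\mapsto {A''}^{\otimes(q+1)}$; compare [Lo, 4.2.5]. Part ii) is [Lo, 3.2.2].

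## 2. The homology of free algebras

**Lemma 2.0.** *For $a\in R$ write $d_ia=(\partial a/\partial x_i)\,dx_i$. Then*
$$
\pi(a_0[a_1|\dots|a_q])=\sum_{i_1<\dots<i_q}a_0\,d_{i_1}a_1\cdots d_{i_q}a_q
$$
*defines a quasi-isomorphism of differential graded $R$-algebras $\pi:(C(R),b)\to(\Omega,0)$, and $\pi[f]=df$ for all $f\in R$.*

*Proof.* The sum is finite and each $d_i$ kills $k$, so $\pi$ is well defined. It is $R$-linear, and $\pi[f]=\sum_id_if=df$.

First we show $\pi b=0$. Fix $i_1<\dots<i_q$, and for $1\le l\le q+1$ put
$$
t_l=a_0a_l\;d_{i_1}a_1\cdots d_{i_{l-1}}a_{l-1}\;d_{i_l}a_{l+1}\cdots d_{i_q}a_{q+1}.
$$
By the Leibniz rule, the contribution of these indices to $\pi b(a_0[a_1|\dots|a_{q+1}])$ is
$$
t_1+\sum_{l=1}^q(-1)^l(t_l+t_{l+1})+(-1)^{q+1}t_{q+1}=0.
$$

Next we show that $\pi$ is multiplicative. We have
$$
\pi[a_1|\dots|a_m]\cdot\pi[a_{m+1}|\dots|a_q]=\sum_{\substack{i_1<\dots<i_m\\ i_{m+1}<\dots<i_q}}d_{i_1}a_1\cdots d_{i_q}a_q.
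$$
Terms with a repeated index vanish, since $dx_i\,dx_i=0$. In each remaining term exactly one $(m,q-m)$-shuffle puts the indices in increasing order, and reordering the one-forms introduces the sign of that shuffle. Grouping terms by shuffle gives $\pi([a_1|\dots|a_m]*[a_{m+1}|\dots|a_q])$.

Finally, the algebra map $\pi\varepsilon$ fixes $R$ and each $dx_i$, so it is the identity. By 1.4 ii), $\pi$ is a quasi-isomorphism. ∎

**Proposition 2.1.** *Let $\Lambda V$ be as in (3), and put $N=C(R)\otimes G$. Give $N$ the vertical boundary $b=b\otimes1$ and, as horizontal boundary, the derivation $\delta$ with*
$$
\delta\,C(R)=0,\qquad\delta e_j=f_j,\qquad\delta\gamma_n(de_j)=-[f_j]\,\gamma_{n-1}(de_j).\tag{5}
$$
*Then $N$ is a double complex, and the rules*
$$
\sigma(e_j)=e_j,\qquad\sigma(\gamma_n(de_j))=[e_j|\dots|e_j]\quad(n\text{ letters})
$$
*define a map of $C(R)$-algebras $\sigma:N\to C(\Lambda V)$ which is a column equivalence.*

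*Proof.* The rules (5) respect the relations of $G_j$, by Pascal's identity, so they define a derivation. The maps $\delta^2$ and $b\delta+\delta b$ are also derivations. They vanish on generators because $[f_j]*[f_j]=0$ and $bf_j=b[f_j]=0$. Hence $N$ is a double complex.

Fix $j$. Write $e=e_j$, $f=f_j$, and $w_n=[e|\dots|e]$ with $n$ letters. Inside the brackets $e$ has even degree, so moving it introduces no sign. Since $e^2=0$, the formulas of 1.1 give
$$
\begin{aligned}
w_m*w_n&=\binom{m+n}{m}w_{m+n},\\
bw_n&=e\,w_{n-1}-e\,w_{n-1}=0,\\
\partial w_n&=-\big([f|e|\dots|e]+\dots+[e|\dots|e|f]\big)=-[f]*w_{n-1}.
\end{aligned}\tag{6}
$$
By the first line, $\sigma$ is a well defined algebra map. By the other two, $b\sigma=\sigma b$ and $\partial\sigma=\sigma\delta$ hold on the $\gamma_n(de_j)$. They also hold on $C(R)$ and on the $e_j$, hence on all of $N$.

The elements $w_n$ and $e\,w_n$ form a $k$-basis of $C(\Lambda(ke))$. Thus $\sigma$ identifies $(G_j,0)$ with $(C(\Lambda(ke_j)),b)$. If $V_1$ has finite rank $c$, then $\sigma$ is therefore the iterated shuffle map
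$$
C(R)\otimes C(\Lambda(ke_1))\otimes\dots\otimes C(\Lambda(ke_c))\to C(\Lambda V),
$$
which is a quasi-isomorphism for $b$ by 1.4 i). In general $\sigma$ is the filtered colimit of these maps over the finite subsets of $\{e_j\}$, and homology commutes with filtered colimits. ∎

**Theorem 2.2** (Cortiñas). *Let $k$ be any commutative ring, and $\Lambda V$ a free chain algebra with $V_n=0$ for $n\ge2$. Then the spectral sequence for Hochschild homology has $(E^1,d^1)\cong(\Lambda V\otimes\Gamma(dV),\delta)$ and $E^2=E^\infty$. Moreover there is an isomorphism of graded algebras*
$$
HH_*(\Lambda V)\cong H_*(\Lambda V\otimes\Gamma(dV),\delta),
$$
*under which the column filtrations correspond.*

*Proof.* Since $\pi(f_j)=f_j$ and $\pi[f_j]=df_j$, the algebra map $\pi\otimes1:N\to M$ carries (5) to (4). It is thus a map of double complexes. It is a column equivalence by Lemma 2.0, because $G$ is $k$-free. Together with Proposition 2.1, this gives multiplicative column equivalences
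$$
C(\Lambda V)\xleftarrow{\ \sigma\ }N\xrightarrow{\ \pi\otimes1\ }M.
$$
Hence $C(\Lambda V)$ and $M$ have isomorphic filtered homology algebras, and isomorphic spectral sequences from the first term on. The vertical boundary of $M$ is zero, so its total complex is the direct sum of its rows. Its spectral sequence therefore has $(E^1,d^1)=(M,\delta)$ and $E^2=E^\infty$. ∎

This completes the proof of the main theorem. The next statement is needed only for cyclic homology.

**Corollary 2.3.** *Under the isomorphism $E^1\cong M$, the operator $B$ induces $d$. Hence ${E'}^1_{p,q}=\bigoplus_{i\ge0}M_{p-i,q-i}$, with differential $\delta+d$.*

*Proof.* Since $\pi\varepsilon=1$, the isomorphism $M\to E^1$ is induced by the algebra map $\phi=\sigma\circ(\varepsilon\otimes1)$. For $a,a'\in\Lambda V$ we have
$$
(-1)^{|a|}\,b[a|a']=[a]*a'+(-1)^{|a|}a*[a']-[aa'].
$$
So $a\mapsto[a]$ is a derivation modulo $b$-boundaries. It agrees with $a\mapsto\phi(da)$ on $V$, and therefore $[a]$ and $\phi(da)$ have the same class for every $a$.

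The module $M$ is spanned by elements $aw$ with $a\in\Lambda V$ and $w=dx_{i_1}\cdots dx_{i_m}\prod_j\gamma_{n_j}(de_j)$, where $i_1<\dots<i_m$. The chain $\phi(w)$ is the signed sum of all distinct rearrangements of one word, in which only even letters repeat. It is thus invariant under signed permutations of the letters.

For any word $u$, each term of $B(au)$ is obtained by rotating $u$ cyclically and then inserting $a$, and each position of insertion occurs once. Rotation fixes $\phi(w)$, so $B(a\phi(w))=[a]*\phi(w)$. This has the same class as $\phi(da\cdot w)=\phi(d(aw))$. ∎

**Remark 2.4.** The proofs above use only that the $x_i$ are even cycles and that the $e_j$ are odd with $\partial e_j\in R$. After adjusting internal degrees, they prove Theorem 2.2 for every free chain algebra with $\partial V_{\rm even}=0$ and $\partial V_{\rm odd}\subset\Lambda V_{\rm even}$. Some restriction is necessary unless $k\supset\mathbb Q$, by [Co, 2.4]. The counterexample there has a generator of degree $2$ which is not a cycle.

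## 3. Complete intersections

Keep the notation (3), and put $I=(f_j)$ and $S=R/I$. Assume now that $\Lambda V\to S$ is a quasi-isomorphism, as it is when the $f_j$ form an $R$-sequence. The Shukla homology $\widehat{HH}_*(S)$, its cyclic version $\widehat{HC}_*(S)$, and their Hodge layers are by definition those of the model $\Lambda V$. If $S$ is $k$-flat, all the maps $(\Lambda V)^{\otimes n}\to S^{\otimes n}$ are quasi-isomorphisms, so the Shukla groups are the ordinary ones.

Let $D$ be the divided power envelope of $(R,I)$. Let $\mathcal F_t\subset D$ be the ideal generated by the products $\gamma_{n_1}(z_1)\cdots\gamma_{n_s}(z_s)$, with the $z_l$ in the divided power ideal and $\sum n_l\ge t$; put $\mathcal F_t=D$ for $t\le 0$. The crystalline complex is $\bar\Omega=D\otimes_R\Omega$. Its differential $\bar d$ is the derivation extending that of $\Omega$ with $\bar d\gamma_n(z)=\gamma_{n-1}(z)\bar dz$ [I, Ch. 0, 3.1.6]. It induces the boundaries of chain complexes $L^q\subset{L'}^q$, where
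$$
L^q_i=\mathcal F_i\bar\Omega^{q-i}/\mathcal F_{i+1}\bar\Omega^{q-i},\qquad{L'}^q_i=\bar\Omega^{q-i}/\mathcal F_{i+1}\bar\Omega^{q-i}\qquad(0\le i\le q).
$$
Our weight $q$ is called $p$ in [Co, 3.0].

**Lemma 3.0** (compare [B, I.3.4.4]). *The $S$-module $\mathcal F_t/\mathcal F_{t+1}$ is free on the classes of the products $\prod_j\gamma_{n_j}(f_j)$ with $\sum n_j=t$.*

*Proof.* We first find a presentation of $D$. Let $P=\bigoplus_tP^t$ be the divided power polynomial algebra over $R$ on variables $y_j$ of weight one, and let $J=(y_j-f_j)$.

Suppose $\sum p_j(y_j-f_j)\in P^{\ge1}$. The constant terms $r_j$ of the $p_j$ then satisfy $\sum r_jf_j=0$. Since $H_1(\Lambda V)=0$, the element $\sum r_j(y_j-f_j)=\sum r_jy_j$ is an $R$-linear combination of the elements
$$
f_iy_j-f_jy_i=(y_j-f_j)y_i-(y_i-f_i)y_j.
$$
Hence $J\cap P^{\ge1}=JP^{\ge1}$. This ideal is stable under $\gamma_n$ for $n\ge1$, by the identities $\gamma_n(az)=a^n\gamma_n(z)$ and $\gamma_n(z+z')=\sum_l\gamma_l(z)\gamma_{n-l}(z')$. So the divided powers descend to the image of $P^{\ge1}$ in $P/J$, and that image contains the $f_j$.

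A map from $(R,I)$ to a divided power pair extends uniquely to a divided power map on $P$ killing $J$. Thus $P/J=D$, and $\mathcal F_t$ is the image of $P^{\ge t}$.

Now let $K_t$ be the Koszul complex of the $y_j-f_j$ over $P/P^{\ge t}$, so that $H_0(K_t)=D/\mathcal F_t$. There are exact sequences
$$
0\to\Lambda V\otimes_RP^t\to K_{t+1}\to K_t\to0.
$$
By induction from $K_0=0$, each $K_t$ has homology only in degree zero. Taking $H_0$ gives $S\otimes_RP^t\cong\mathcal F_t/\mathcal F_{t+1}$. ∎

**Theorem 3.1** ([Co, 3.0]). *Under the assumptions of this section:*

i) $\widehat{HH}{}^q_n(S)\cong H_{n-q}(L^q)$ *and* $\widehat{HH}_n(S)\cong\bigoplus_{q=0}^n\widehat{HH}{}^q_n(S)$.

ii) ${E'}^2_{p,q}\cong H_p({L'}^q)$.

*Proof.* By 2.2 and 2.3, it is enough to give quasi-isomorphisms $M_{*,q}\to L^q$ and ${E'}^1_{*,q}\to{L'}^q$. Both come from the $\Omega$-algebra map
$$
\theta:M\to\bar\Omega,\qquad\theta(e_j)=0,\qquad\theta(\gamma_n(de_j))=\gamma_n(-f_j).
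$$
We have $\theta(\delta+d)=\bar d\theta$. Indeed this is clear on $\Omega$, both sides vanish on $e_j$, and both send $\gamma_n(de_j)$ to $-df_j\,\gamma_{n-1}(-f_j)$.

By 2.3, the row ${E'}^1_{*,q}$ is $M/M_{*,>q}$ with boundary $\delta+d$, where the summand $(\Lambda V)_l\otimes_R\Omega^m\otimes\Gamma^t(dV_1)$ is placed in degree $l+q-m$. The map $\theta$ kills this summand if $l>0$, and sends it into $\mathcal F_t\bar\Omega^m$ if $l=0$. It therefore induces a map of exact sequences of complexes
$$
\begin{array}{ccccccccc}
0&\to&M_{*,q}&\to&{E'}^1_{*,q}&\to&{E'}^1_{*-1,q-1}&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&L^q_*&\to&{L'}^q_*&\to&{L'}^{q-1}_{*-1}&\to&0.
\end{array}
$$
Filter the two left-hand complexes by the form degree $m$, which runs from $0$ to $q$. On graded pieces the left arrow is
$$
\Lambda V\otimes_R\Omega^m\otimes\Gamma^{q-m}(dV_1)\to(\mathcal F_{q-m}/\mathcal F_{q-m+1})\otimes_R\Omega^m.
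$$
By Lemma 3.0 this is $\Lambda V\to S$ tensored with a free $R$-module. So the left arrow is a quasi-isomorphism. By induction on $q$, so is the middle one. ∎

**Corollary 3.2** ([Co, 3.1]). *If $R$ has at most two variables, then $\widehat{HC}{}^q_n(S)\cong H_{n-q}({L'}^q)$ for all $n\ge q\ge0$.*

*Proof.* Since $\Omega^m=0$ for $m>2$, we have ${E'}^2_{p,q}=0$ unless $0\le q-p\le2$. For $s\ge2$ the differential $d^s$ raises $q-p$ by $2s-1\ge3$, so it is zero. ∎

**Remark 3.3.** Several ingredients above are borrowed.

- The map $\pi$ can be viewed as an iterated Alexander–Whitney map followed by the one-variable maps $a_0[a_1]\mapsto a_0\,da_1$. Multiplicative comparisons of this kind for bar constructions, and the divided power structure on the words $[e|\dots|e]$, go back to Eilenberg–Mac Lane [EM] and Cartan [Ca].
- That the Hochschild complex of a smooth algebra is multiplicatively formal is noted in [AV, Introduction]. We need the strict identity $\pi[f]=df$, which is why Lemma 2.0 is proved directly.
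- The algebra $N$ is obtained from $C(R)$ by Tate's adjunction of variables [T], applied to the cycles $f_j$ and $-[f_j]$.
- The passage from $M$ to the complexes $L^q$ and ${L'}^q$ follows the strategy of [CGG] and [Co, 3.0]. These complexes generalize those of [FT], and special cases of 3.1 and 3.2 appear in [GG], [L] and [LL].

## References

[AV] B. Antieau, G. Vezzosi, *A remark on the Hochschild–Kostant–Rosenberg theorem in characteristic $p$*, arXiv:1710.06039.

[B] P. Berthelot, *Cohomologie cristalline des schémas de caractéristique $p>0$*, Lecture Notes in Math. **407**, Springer, 1974.

[BK] S. Brüderle, E. Kunz, *Divided powers and Hochschild homology of complete intersections*, Math. Ann. **299** (1994), 57–76.

[BR] R.-O. Buchweitz, C. Roberts, *The multiplicative structure on Hochschild cohomology of a complete intersection*, arXiv:1401.2170.

[BuV] D. Burghelea, M. Vigué, *Cyclic homology of commutative algebras I*, in Lecture Notes in Math. **1318**, Springer, 1988.

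[Ca] H. Cartan, *Algèbres d'Eilenberg–MacLane et homotopie*, Séminaire Cartan, 7e année, 1954–55, Exposés 4 and 7.

[Co] G. Cortiñas, *On the cyclic homology of commutative algebras over arbitrary ground rings*, arXiv:math/0001145.

[CGG] G. Cortiñas, J. A. Guccione, J. J. Guccione, *Decomposition of the Hochschild and cyclic homology of commutative differential graded algebras*, J. Pure Appl. Algebra **83** (1992), 219–235.

[EM] S. Eilenberg, S. Mac Lane, *On the groups $H(\Pi,n)$, II*, Ann. of Math. **60** (1954), 49–139.

[FT] B. Feigin, B. Tsygan, *Additive $K$-theory and crystalline cohomology*, Functional Anal. Appl. **19** (1985).

[GG] J. A. Guccione, J. J. Guccione, *Hochschild homology of complete intersections*, J. Pure Appl. Algebra **74** (1991), 159–176.

[I] L. Illusie, *Complexe de de Rham–Witt et cohomologie cristalline*, Ann. Sci. École Norm. Sup. **12** (1979), 501–661.

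[L] M. Larsen, *Filtrations, mixed complexes, and cyclic homology in mixed characteristic*, $K$-Theory **9** (1995), 173–198.

[LL] M. Larsen, A. Lindenstrauss, *Cyclic homology of Dedekind domains*, $K$-Theory **6** (1992), 301–334.

[Lo] J.-L. Loday, *Cyclic homology*, Grundlehren Math. Wiss. **301**, Springer, 1992.

[M] S. Mac Lane, *Homology*, Grundlehren Math. Wiss. **114**, Springer, 1963.

[SW] A. V. Shepler, S. Witherspoon, *Quantum differentiation and chain maps of bimodule complexes*, arXiv:0911.0917.

[T] J. Tate, *Homology of Noetherian rings and local rings*, Illinois J. Math. **1** (1957), 14–27.

[W] K. Wolffhardt, *The Hochschild homology of complete intersections*, Trans. Amer. Math. Soc. **171** (1972), 51–66.
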